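\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cind}{\textrm{c-}\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{p}}
\newcommand{\p}{\varpi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cZ}{\mathcal{Z}}
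\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Universality and rigidity of branching rules]{On the universality and rigidity of branching rules for $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For supercuspidal, and more generally generic, irreducible representations of $\GL_n$ over a nonarchimedean local field $F$, we compute the multiplicities of a family of explicit irreducible components of their restriction to a maximal compact subgroup. We deduce that the number of points of an arbitrary affine scheme modulo $\PP^l$ is such a multiplicity, in every one of these representations, once $n$ and $l$ are large. We then prove that the branching rules of a split simple group of rank at least two determine the field $F$ up to isomorphism. This holds for $\PGL_n$, $n\geq3$, in every residual characteristic $p$, and for the other groups when $p$ exceeds the Coxeter number.
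\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group over a nonarchimedean local field $F$ with ring of integers $\R$ and maximal ideal $\PP$, and let $K$ be its group of $\R$-points. An irreducible smooth representation $\pi$ of $G$ restricts to $K$ as a direct sum of irreducible representations with finite multiplicities, and this decomposition is called the \emph{branching rules} of $\pi$. The best understood components are the types, which single out the Bernstein block of $\pi$. For supercuspidal representations of $\GL_n(F)$ they were classified by G.~Henniart \cite{BM} when $n=2$ and by V.~Pa\v{s}k\={u}nas \cite{Paskunas} in general. For other groups they were studied by P.~Latham and M.~Nevins \cite{Latham,LN1,LN2}, who point to the description of the remaining components as a difficult open problem. That problem is the subject of this paper.

In rank one, the branching rules are given by short tables that are uniform in $F$, at least in odd residual characteristic. This is the work of W.~Casselman \cite{Casselman} and K.~Hansen \cite{Hansen} for $\GL_2$, and of M.~Nevins \cite{Nevins05,Nevins13} for $\SL_2$. In higher rank, explicit results concern chiefly the principal series of $\GL_3$. These were studied by P.~Campbell and M.~Nevins \cite{CN1,CN2} and, in the unramified case, completely decomposed by U.~Onn and P.~Singla \cite{OS}; see \cite{Dagar,Parashar} for recent work. One known obstacle to going further is the difficulty of classifying the irreducible representations of $K$ \cite{AOPS}. The known examples nevertheless suggest two hopes. The first is that once a representation of $K$ has been written down, its multiplicity is given by an elementary formula. The second is that the branching rules as a whole depend on $F$ only through its residue field. We prove that both fail as badly as they could.

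Say that a representation of $K$ has \emph{level} $m$ if $m\geq1$ is minimal such that it factors through reduction modulo $\PP^m$. Our first main result (Theorem~\ref{T:universal}) holds for every $F$.

\begin{theorem*}[Universality]
Let $X$ be an affine scheme of finite type over $\R$. There is an integer $n_X$ with the following property. For every $n\geq n_X$, every irreducible supercuspidal (or merely generic) representation $\pi$ of $\GL_n(F)$ and all sufficiently large $l$, there is an explicit irreducible representation $\tau_l$ of $K=\GL_n(\R)$, of level at most $4l$, such that
$$
\dim\Hom_K(\tau_l,\pi)=|X(\R/\PP^l)|.
$$
\end{theorem*}

Here $\tau_l$ is induced from a character, and depends on $\pi$ only through its central character. The theorem extends to nongeneric representations whose highest derivative has order at least $n_X$. For the toral supercuspidal representations of odd depth attached to an unramified torus, it takes a sharper form: there is an irreducible representation of $K$ that is isomorphic to exactly $|X(\R/\PP^l)|$ of the Mackey components studied in \cite{LN1}. This also holds for $\SL_n(F)$ when $p\nmid n$, where these representations have the strong unicity property of \cite{LN1}. As a consequence of the theorem, even for fixed $n$ and fixed level, no finite list of polynomials in the order of the residue field gives all the multiplicities (Corollary~\ref{C:elliptic}).

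To state our second main result (Theorem~\ref{T:rigid}), call two irreducible representations of $K$ \emph{linked} if they occur in a common irreducible smooth representation of $G$.

\begin{theorem*}[Rigidity]
Let $\GG$ be a split almost simple group of rank at least two, and let $F$ and $F'$ have the same residue field, of characteristic $p$. Assume that $\GG=\PGL_n$ or that $p$ exceeds the Coxeter number of $\GG$. If there is a bijection between the irreducible representations of $\GG(\R)$ and those of $\GG(\R')$ that preserves degree, level and the relation of being linked, then $F\cong F'$.
\end{theorem*}

Thus a table recording only which $K$-types occur in which representations of $G$, with each $K$-type labelled only by its degree and level, already determines $F$. The information lies in the branching. Indeed, for $\SL_3(\R)$ with $p$ large relative to the ramification of $F$, the degrees of the irreducible representations, counted with multiplicity, depend only on the residue field \cite{AKOV}.

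Both proofs compare the stabilizers of two vertices $x$ and $y$ of the building, as in \cite{LN1}. For the first theorem we place $y$ at a distance from $x$ comparable to the level. The multiplicity then becomes the number of matrices with a given characteristic polynomial in a certain affine space (Theorem~\ref{T:formula}). This is the pole placement problem of linear control theory \cite{BB}, and we show that its solution scheme is arbitrary. For the second theorem we keep $y$ comparatively close to $x$. There, as observed in \cite[Theorem 6.2]{LN1}, a Mackey component is shared by the twists of $\pi$ by all characters of the torus that are trivial on its stabilizer of $y$. We show that these sets of twists include tubes around the lines in an open set of directions, and we recover $F$ from the resulting affine geometry.

Several ideas are borrowed. The eigenvectors of Section~\ref{S:eigen} are those of F.~Rodier \cite{Rodier} and of C.~M\oe glin and J.-L.~Waldspurger \cite{MW}. Universality theorems go back to N.~Mn\"ev \cite{Mnev}; see also \cite{BelkaleBrosnan,Vakil}. Pole placement was shown to be NP-hard by M.~Fu \cite{Fu}, and T.~Hales \cite{Hales} found point counts of hyperelliptic curves in $p$-adic orbital integrals. Recovering a field from a hidden projective structure is the strategy of F.~Bogomolov and Y.~Tschinkel \cite{BT} in birational geometry, and V.~Karemaker \cite{Karemaker} has studied to what extent Hecke algebras determine $F$.

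We fix notation in Section~\ref{S:notation}. Sections~\ref{S:eigen} and~\ref{S:systems} establish the multiplicity formula for $\GL_n$, and Section~\ref{S:universal} proves universality. The remaining sections are independent of these three. In Section~\ref{S:stabilizers} we construct the shared Mackey components, in Section~\ref{S:supports} we use the orbit method to bound the set of representations linked to an arbitrary $K$-type, and in Section~\ref{S:rigid} we prove rigidity.

We leave some questions open. We prove universality only in type A, and our value of $n_X$ is surely far from optimal. It would be interesting to know the largest $n$ for which all multiplicities are elementary, and whether degree or level can be omitted from the rigidity theorem.

\section{Notation}\label{S:notation}

Let $\p$ be a uniformizer of $F$ and let $k$ be the residue field, of order $q$ and characteristic $p$. Put $\R_l=\R/\PP^l$ and $|\p|=q^{-1}$. Fix a character $\psi$ of $F$ that is trivial on $\R$ but not on $\PP^{-1}$. Representations are smooth and complex.

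For a split reductive group scheme $\GG$ over $\R$, put $G=\GG(F)$ and let $x$ be the vertex of the building with stabilizer $G_x=K=\GG(\R)$. Let $G_{x,m}$ be the kernel of reduction modulo $\PP^m$. For $y$ in the $G$-orbit of $x$ we identify representations of $G_y$ with representations of $K$ by conjugation; this does not affect multiplicities in representations of $G$.

An element $g\in G$ \emph{intertwines} representations $\rho,\rho'$ of compact open subgroups $H,H'$ if $\Hom_{{}^gH\cap H'}({}^g\rho,\rho')\neq0$. Irreducible $\rho$ and $\rho'$ occur in a common irreducible representation of $G$ if and only if some $g$ intertwines them. Indeed, both conditions say that $e_{\rho'}\mathcal He_\rho\neq0$ for the associated idempotents of the Hecke algebra $\mathcal H$, because the irreducible representations separate the elements of $\mathcal H$ \cite[2.20]{BZ}.

In Sections~\ref{S:eigen}--\ref{S:universal} we take $G=\GL_n(F)$ and $\fA=M_n(\R)$. For a lattice $\fh\subset M_n(F)$ let $\fh^*=\{X\mid\tr(X\fh)\subseteq\R\}$. Suppose that $1+a\mapsto\psi(\tr Xa)$ and $1+a\mapsto\psi(\tr X'a)$ are characters of groups $1+\fh$ and $1+\fh'$. Since the dual of an intersection is the sum of the duals, $g$ intertwines them if and only if
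\begin{equation}\label{E:intertwine}
g(X+\fh^*)g^{-1}\cap(X'+\fh'^*)\neq\emptyset .
\end{equation}
We write $\chi_C\in\R[t]$ for the characteristic polynomial of a matrix $C$ over $\R$. We call $C$ \emph{cyclic} if its reduction modulo $\PP$ has a cyclic vector. By Nakayama's lemma, $C$ is then conjugate over $\R$ to the companion matrix $C_f$ of $f=\chi_C$.

\section{Eigenvectors for congruence subgroups}\label{S:eigen}

Fix $l\geq1$. The characters of the abelian group $G_{x,l}/G_{x,2l}$ are
$$
\psi_C(1+a)=\psi(\p^{-2l}\tr Ca),\qquad C\in\fA/\p^l\fA .
$$
Let $\pi[C]$ denote the $\psi_C$-eigenspace of a representation $\pi$ of $G$.

\begin{definition}
Let $f\in\R[t]$ be monic of degree $r\leq n$, and let $e$ be a nilpotent matrix of size $n-r$ in Jordan form. The pair $(f,e)$ is \emph{$l$-adapted} to $\pi$ if $\dim\pi[C_f\oplus e]=1$, and $\pi[C\oplus e]=0$ for all $C\in M_r(\R)$ with $\chi_C\not\equiv f\bmod\PP^l$. When $r=n$ we omit $e$.
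\end{definition}

We first recall the toral supercuspidal representations of odd depth attached to an unramified torus \cite{HoweGL,Adler}. Let $f$ be monic of degree $n$ and irreducible modulo $\PP$. Put $\beta=C_f$ and $E=F[\beta]$. Let $\kappa$ be a character of $J=E^\times G_{x,l}$ extending $\psi_\beta$. Each element of $\beta+\p^l\fA$ stabilizes only the lattices $\p^j\R^n$, and the centralizer of $\beta$ modulo $\PP^l$ is $\R_l[\beta]$. By \eqref{E:intertwine}, the intertwining of $\psi_\beta$ is therefore $J$. Hence $\pi(f,\kappa)=\cind_J^G\kappa$ is irreducible and supercuspidal, of depth $2l-1$.

\begin{lemma}\label{L:toral}
The polynomial $f$ is $l$-adapted to $\pi(f,\kappa)$.
\end{lemma}

\begin{proof}
In the Mackey decomposition of the restriction to $G_{x,l}$, the double coset of $g$ can contribute to the $\psi_C$-eigenspace only if $g$ intertwines $\psi_\beta$ with $\psi_C$. By \eqref{E:intertwine} this forces $\chi_C\equiv f$. If $C=\beta$, only $g\in J$ contributes, and it contributes a line.
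\end{proof}

Now let $\pi$ be any irreducible representation of $G$. Let $U$ be the upper unitriangular group, and $U_r\subseteq U$ the subgroup whose upper left block of size $n-r$ is the identity. Up to an unramified twist, the derivative $\pi^{(r)}$ is the representation of $\GL_{n-r}(F)$ on the coinvariants of $\pi$ for the character $u\mapsto\psi(\sum_{i>n-r}u_{i,i+1})$ of $U_r$. The \emph{order} of $\pi$ is the largest $r$ with $\pi^{(r)}\neq0$. It equals $n$ exactly when $\pi$ is generic, and so in particular when $\pi$ is supercuspidal.

Let $r$ be the order of $\pi$ and let $P$ be the group of matrices with last row $(0,\ldots,0,1)$. We use two results of A.~Zelevinsky \cite[Corollary 6.8, Theorem 8.1]{Zelevinsky}: every nonzero $P$-submodule of $\pi$ has nonzero image in $\pi^{(r)}$, and $\pi^{(r)}$ is irreducible. Define recursively
$$
S(\pi)=S(\pi^{(r)})\cup\{n-r+1,\ldots,n-1\},\qquad e(\pi)=\sum_{i\in S(\pi)}E_{i+1,i},
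$$
where the $E_{ij}$ are the matrix units, and $S$ is empty when $n=0$. The next statement is a form of the results of \cite{Rodier,MW}. We include a proof that is valid for all $F$.

\begin{proposition}\label{P:adapted}
If $\pi$ is irreducible of order $r$, then $(t^r,e(\pi^{(r)}))$ is $l$-adapted to $\pi$ for all sufficiently large $l$.
\end{proposition}

\begin{proof}
Put $\vartheta(g)=\psi(\sum_{i\in S(\pi)}g_{i,i+1})$. Composing the maps to the successive derivatives gives a nonzero linear form $\ell$ on $\pi$ with $\ell(uv)=\vartheta(u)\ell(v)$ for $u\in U$. Take any $l$ for which there is a $G_{x,l}$-fixed vector $v_0$ with $\ell(v_0)\neq0$.

If $\pi[C]\neq0$, then $\psi_C$ is intertwined with the trivial character of $G_{x,l}$, so $\chi_C\equiv t^n$ by \eqref{E:intertwine}. This gives the required vanishing, and it remains to prove that $\dim\pi[e(\pi)]=1$. Conjugation by $\mathrm{diag}(\p^{2li})$ carries $(G_{x,l},\psi_{e(\pi)})$ to $(L,\vartheta)$, where
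$$
L=\{g\mid g_{ij}-\delta_{ij}\in\PP^{l+2l(i-j)}\}.
$$
This group is the product of $L\cap U$ and its lower triangular part, and the latter fixes $v_0$. The projection of $v_0$ to the $(L,\vartheta)$-eigenspace therefore has the same image under $\ell$ as $v_0$. So the eigenspace is nonzero.

Let $v$ be in this eigenspace, and for $g\in P$ let $W(g)$ be the image of $gv$ in $\pi^{(r)}$. Then $W(1)$ lies in the analogous eigenspace of $\pi^{(r)}$. By induction on $n$, it suffices to show that $W(1)=0$ implies $v=0$. Assume $W(1)=0$, so that $W$ vanishes on $\GL_{n-r}(F)$. Let $n-r<j<n$, suppose that $W$ vanishes on $\GL_{j-1}(F)$, and suppose that $W(g)\neq0$ for some $g\in\GL_j(F)$.

Let $u\in L\cap U$ have its off-diagonal entries $u_1,\ldots,u_j$ in column $j+1$. Since $gug^{-1}\in U_r$, computing $W(gu)$ in two ways gives $\psi(\sum_ig_{ji}u_i)=\psi(u_j)$. As $u_i$ is arbitrary in $\PP^{l+2l(i-j-1)}$, we get $g_{ji}-\delta_{ji}\in\PP^{l+2l(j-i)}$ for $i\leq j$. Thus some $h\in L\cap\GL_j(F)$ has the same $j$th row as $g$. Then $gh^{-1}\in U_r\GL_{j-1}(F)$, whence $W(g)=0$, a contradiction.

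It follows that $W$ vanishes on $U_r\GL_{n-1}(F)=P$. The $P$-module generated by $v$ thus has zero image in $\pi^{(r)}$, so $v=0$.
\end{proof}

\begin{remark}\label{R:unramified}
For an irreducible unramified principal series, $\ell$ is nonzero on the spherical vector \cite{CS}. So the proposition holds in this case for all $l\geq1$.
\end{remark}

\section{The construction of components from linear systems}\label{S:systems}

A \emph{system} of rank $r$ is a triple $\Sigma=(C,W,V')$, where $C$ is an endomorphism of a free $\R$-module $V$ of rank $r$ and $W\subseteq V'\subseteq V$ are direct summands. Let $\fu=\Hom(V/V',W)\subseteq\End(V)$. For monic $f\in\R[t]$ of degree $r$, let $Y=Y_{\Sigma,f}$ be the affine $\R$-scheme whose points in an $\R$-algebra $R$ are
$$
Y(R)=\{u\in\fu\otimes R\mid\chi_{C+u}=f\}.
$$

\begin{definition}\label{D:admissible}
The system $\Sigma$ is \emph{admissible for $f$} if $\tr C=\tr C_f$ and the following hold after reduction modulo $\PP$.
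\begin{enumerate}
\item Any endomorphism $a$ of $V$ that preserves $W$ and $V'$ and satisfies $[C,a]\in\fu$ is scalar.
\item No proper $C$-stable subspace contains $W$, and no nonzero $C$-stable subspace is contained in $V'$.
\item The matrix $C+u$ is cyclic for every $u\in Y(k)$.
\end{enumerate}
\end{definition}

Fix such a system and write $\R^n=V\oplus V^\sharp$. Let $e$ be a nilpotent endomorphism of $V^\sharp$ in Jordan form. Put $C^+=C\oplus e$, and extend the elements of $\fu$ by zero on $V^\sharp$. Let $\cZ\subseteq\fA$ be the product of the scalars on $V$ and the centralizer of $e$ in $\End(V^\sharp)$. In the main case $r=n$, this is just $\R$.

Choose a grading $\R^n=V_{-1}\oplus V_0\oplus V_1$ such that $V_{-1}=W$, $V_0$ is the sum of $V^\sharp$ and a complement of $W$ in $V'$, and $V_1$ is a complement of $V'$ in $V$. It induces a grading $\fA=\bigoplus_{i=-2}^2\fA_i$ with $\fA_{-2}=\fu$ and $\cZ\subseteq\fA_0$. Put $\fq=\fA_{\leq0}$. Let $y$ be the vertex of the lattice $\bigoplus_i\p^{il}V_i$, so that $G_y$ is the unit group of $\fM=\bigoplus_i\p^{il}\fA_i$. Then
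\begin{equation}\label{E:H}
H:=G_y\cap G_{x,l}=1+\fh,\qquad\fh=\p^l\fA_{\leq1}+\p^{2l}\fA_2,\qquad\fh^*=\p^{-2l}(\fu+\p^l\fA).
\end{equation}
The group $\cZ^\times$ normalizes $H$ and the character $\psi_{C^+}$.

\begin{lemma}\label{L:intertwining}
Every $g\in G_y$ that intertwines $\psi_{C^+}|_H$ with itself lies in $\cZ^\times H$.
\end{lemma}

\begin{proof}
We first claim that over $k$, any $a\in\fq$ with $[C^+,a]\in\fu$ lies in the reduction of $\cZ$. Consider the four blocks of $a$ relative to $V\oplus V^\sharp$. The block on $V$ is scalar by condition (1). The block $V\to V^\sharp$ has a $C$-stable kernel containing $W$, and the block $V^\sharp\to V$ has a $C$-stable image contained in $V'$, so both vanish by condition (2). The last block commutes with $e$, and it lifts to the centralizer over $\R$ because $e$ is in Jordan form. This proves the claim.

By \eqref{E:intertwine} and \eqref{E:H}, there are $u,u'\in\fu$ and $A,A'\in\fA$ with
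\begin{equation}\label{E:g}
g(C^++u+\p^lA)=(C^++u'+\p^lA')g .
\end{equation}
Suppose $g\notin\fA$. Then $g'=\p^jg$ lies in $\fA\setminus\p\fA$ for some $j\geq1$. Since $g'\in\p\fM$, its reduction lies in $\fA_{<0}\otimes k$, which annihilates $\fu\otimes k$ on both sides. By \eqref{E:g} this reduction commutes with $C^+$. The claim then places it in $\fA_0\otimes k$, so it is zero, a contradiction.

Thus $g\in\fA\cap\fM\subseteq\fq+\p^l\fA$, and \eqref{E:g} gives $[C^+,g]\in\fu+\p^l\fA$. Suppose $g=z+\p^ja$ with $z\in\cZ$, $a\in\fA$ and $0\leq j<l$. Since $\fq$ and $\fu$ are direct summands of $\fA$, the claim applies to the reduction of $a$, and so $g\in\cZ+\p^{j+1}\fA$. By induction $g\in z+\p^l\fA$ for some $z\in\cZ$. As $\det g$ is a unit, we have $z\in\cZ^\times$ and $z^{-1}g\in G_y\cap G_{x,l}$.
\end{proof}

Suppose now that $(f,e)$ is $l$-adapted to $\pi$. Then $\cZ^\times$ acts on the line $\pi[C_f\oplus e]$ by a character $\eta$, which for $r=n$ is the restriction of the central character. Because $\tr C=\tr C_f$, the characters $\eta$ and $\psi_{C^+}$ agree on $\cZ^\times\cap H$. They therefore define a character $\eta\psi_{C^+}$ of $\cZ^\times H$, and we set
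$$
\tau(\Sigma,l)=\Ind_{\cZ^\times H}^{G_y}\eta\psi_{C^+}.
$$

\begin{theorem}\label{T:formula}
Let $(f,e)$ be $l$-adapted to $\pi$, and let $\Sigma$ be admissible for $f$. Then $\tau(\Sigma,l)$ is irreducible, of level at most $4l$, and its multiplicity in $\pi$ is $|Y_{\Sigma,f}(\R_l)|$.
\end{theorem}

\begin{proof}
Irreducibility follows from Lemma~\ref{L:intertwining}, and the bound on the level from $\p^{4l}\fM\subseteq\p^{2l}\fA$. By Frobenius reciprocity, the multiplicity is the dimension of the $\eta\psi_{C^+}$-eigenspace of $\pi$. By \eqref{E:H}, the eigenspace of $H$ alone is
$$
\bigoplus_{u\in\fu/\p^l\fu}\pi[(C+u)\oplus e].
$$
The summand of $u$ vanishes unless $u\in Y(\R_l)$. In that case $C+u$ is cyclic, so it is conjugate to $C_f$ modulo $\PP^l$ by an element of $\GL(V)$. This element commutes with $\cZ$. Hence the summand is a line on which $\cZ^\times$ acts by $\eta$.
\end{proof}

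\begin{example}
Let $n=r=2$, let $C$ be multiplication by $t$ on $\R[t]/(f)$, and let $W=V'$ be the constants. Adding $u\in\fu$ changes only the constant term of $\chi_C$, so $Y$ is a single point. We obtain a component of degree $q^{4l-2}(q^2-1)$ and multiplicity one, in agreement with \cite{Casselman}.
\end{example}

For $\pi=\pi(f,\kappa)$, the restriction to $G_y$ is the direct sum of the \emph{Mackey components} $\Ind_{G_y\cap{}^gJ}^{G_y}{}^g\kappa$, for $g\in G_y\backslash G/J$. In the next statement a superscript $1$ denotes intersection with $\SL_n(F)$.

\begin{cor}\label{C:Mackey}
Let $\pi=\pi(f,\kappa)$ have depth $2l-1$, and let $\Sigma$ be admissible for $f$. Then exactly $|Y(\R_l)|$ Mackey components are isomorphic to $\tau=\tau(\Sigma,l)$, and no other contains $\tau$. If $p\nmid n$, the same holds for the toral supercuspidal representation $\cind_{J^1}^{G^1}\kappa$ of $\SL_n(F)$ and the irreducible representation of $G_y^1$ induced from the character $\eta\psi_C$ of $(\R^\times H)^1$.
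\end{cor}

\begin{proof}
For $u\in Y(\R_l)$, choose $g\in G_x$ with $g\beta g^{-1}\equiv C+u$. Since the norm $\R_E^\times\to\R^\times$ is surjective, we may take $\det g=1$. The group $G_y\cap{}^gJ$ contains $\R^\times H$ and intertwines $\psi_C|_H$, so it equals $\R^\times H$. Hence the Mackey component of $g$ is $\tau$, and its unique $\eta\psi_C$-eigenline is $\pi[C+u]$. Distinct $u$ thus give distinct components, and by Theorem~\ref{T:formula} these account for every occurrence of $\tau$.

If $p\nmid n$, then $H=(1+\PP^l)\times H^1$ with the first factor central. Replacing $H$ by $H^1$ therefore changes neither the intertwining of $\psi_C$ nor its eigenspace in $\pi$. The lines $\pi[C+u]$ lie in the submodule $\cind_{J^1}^{G^1}\kappa$ because $\det g=1$, and the same argument applies.
\end{proof}

\section{Universality results}\label{S:universal}

Let $X$ be an affine scheme of finite type over $\R$. After introducing new variables for monomials, we may present $X$ by $w\geq1$ equations of degree at most two in $v$ variables. Put
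$$
\nu=v+w,\qquad\delta=\nu+2,\qquad n_X=3\delta^2 .
$$

\begin{lemma}\label{L:rankone}
There is a direct summand $\cL$ of the module of matrices $(m_{ij})_{0\leq i,j\leq\nu}$ over $\R$, on which $m_{0j}=m_{j0}$ for all $j$, such that for every $\R$-algebra $R$ there is a natural bijection
$$
X(R)\cong\{(y,z)\in R^{\nu+1}\times R^{\nu+1}\mid y_0=z_0=1,\ (y_iz_j)\in\cL\otimes R\}.
$$
\end{lemma}

\begin{proof}
Call the variables $y_{w+1},\ldots,y_\nu$. Write the equations as $\sum\gamma^a_{ij}y_iy_j=0$ for $1\leq a\leq w$, where $y_0=1$ and $i,j\in\{0,w+1,\ldots,\nu\}$. Define $\cL$ by
$$
m_{a0}=0,\qquad m_{0j}=m_{j0},\qquad m_{aa}=-\textstyle\sum\gamma_{ij}^am_{ij}\qquad(1\leq a\leq w,\ 1\leq j\leq\nu).
$$
These conditions solve successively for distinct coordinates in terms of the others. So $\cL$ is a direct summand, and $\cL\otimes R$ is defined by the same conditions. For $m_{ij}=y_iz_j$ they say that $y_1=\cdots=y_w=0$, that $z=y$, and that the equations of $X$ hold.
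\end{proof}

\begin{proposition}\label{P:universal}
For every monic $f\in\R[t]$ of degree $r\geq n_X$, there is a system $\Sigma$, admissible for $f$, such that $Y_{\Sigma,f}\cong X$.
\end{proposition}

\begin{proof}
Put $N=r-\delta$ and write $f=t^\delta h+\rho$, with $h$ monic of degree $N$ and $\deg\rho<\delta$. For $0\leq j\leq\nu$ let $s_j=3\delta(j+1)$, so that $s_\nu+\delta<N-1$. For a matrix $m$ put $\iota(m)=\sum m_{ij}t^{s_j-\delta+i}$. Define modules of polynomials by
$$
A=\langle t,\ldots,t^\nu\rangle,\qquad B=\R[t]_{<\delta}\oplus\langle t^{s_1},\ldots,t^{s_\nu}\rangle\oplus\iota(\cL),
$$
and modules of row vectors by
$$
W=B\oplus A\ \subseteq\ V'=\R[t]_{<N-1}\oplus\R[t]_{<\delta-1}\ \subseteq\ V=\R[t]_{<N}\oplus\R[t]_{<\delta}.
$$

Let $D$ be a $2\times2$ matrix with rows $(t^N,0)+v_1$ and $(0,t^\delta)+v_2$, where $v_1,v_2\in V$. Let $C_D$ be the endomorphism of $V$ that is multiplication by $t$ on $V'$ and sends $(t^{N-1},0)$ to $-v_1$ and $(0,t^{\delta-1})$ to $-v_2$. The $\R[t]$-module $(V,C_D)$ is generated by $(1,0)$ and $(0,1)$, with the rows of $D$ as relations. Comparing Fitting ideals gives $\chi_{C_D}=\det D$, since both are monic. The same holds over any $\R$-algebra $R$.

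We take $\Sigma=(C,W,V')$, where $C=C_{D_0}$ for $D_0$ as below. Then $C+\fu\otimes R$ consists of the $C_D$ for the following matrices $D$, with $A$ and $B$ extended to $R$:
$$
D_0=\begin{pmatrix}h&1\\-t^{s_0}&t^\delta\end{pmatrix},\qquad
D=\begin{pmatrix}h-c&a\\-b&t^\delta+g\end{pmatrix},\qquad
\begin{array}{ll}a\in1+A,&g\in A,\\ b\in t^{s_0}+B,&c\in B.\end{array}
$$

\emph{The scheme $Y$.} The equation $\det D=f$ reads $g(h-c)+ab-t^\delta c=\rho$. Here $h-c$ is monic of degree $N$, while $ab$, $t^\delta c$ and $\rho$ have degree less than $N$. So the equation is equivalent to $g=0$ together with
\begin{equation}\label{E:abc}
ab=\rho+t^\delta c .
\end{equation}
Write
$$
a=\sum_iy_it^i,\qquad b=b_0+\sum_jz_jt^{s_j}+\iota(m'),\qquad c=c_0+\sum_jz'_jt^{s_j}+\iota(m),
$$
where $y_0=z_0=1$, $z_0'=0$, $m,m'\in\cL\otimes R$, and $b_0,c_0$ have degree less than $\delta$. Put $m_j=\sum_im_{ij}t^i$ and define $m_j'$ likewise. Separating the exponents into the intervals $[0,2\delta)$ and $[s_j-\delta,s_j+2\delta)$ turns \eqref{E:abc} into
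$$
ab_0=\rho+t^\delta c_0,\qquad am_j'+z_jt^\delta a=t^\delta m_j+z_j't^{2\delta}\quad(0\leq j\leq\nu).
$$
Now $a$ is invertible modulo $t^\delta$. So the first equation has a unique solution $(b_0,c_0)$ for each $a$. The others are equivalent to $m'_j=0$, $z_j'=0$ and $m_{ij}=y_iz_j$. Lemma~\ref{L:rankone} gives $Y\cong X$.

\emph{Admissibility.} We have $\tr C=\tr C_f$ because $\det D_0-f$ has degree less than $r-1$. From now on we work over $k$. At a point of $Y(k)$ the entries $a$ and $t^\delta$ of $D$ are coprime, so the module presented by $D$ is cyclic. This is condition (3). The vector $(1,0)\in W$ generates $V$ under $C$, and $C$ raises degrees on $V'$. This gives condition (2).

For condition (1), let $\xi$ preserve $V'$ and satisfy $[C,\xi]\in\fu$. Then $\xi(tv)=t\xi(v)$ for $v\in V'$. Hence $t^{N-1}\xi(1,0)$ and $t^{\delta-1}\xi(0,1)$ lie in $V$. Since $N>\delta$, we get $\xi(1,0)=(\lambda,0)$ and $\xi(0,1)=(\varphi,\mu)$ with $\lambda,\mu\in k$. After subtracting a scalar we may assume $\lambda=0$, so that $\xi(\alpha_1,\alpha_2)=\alpha_2\cdot(\varphi,\mu)$. Now
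$$
[C,\xi](t^{N-1},0)=(\varphi,\mu)\in W,
$$
so $\mu=0$ and $\varphi\in B$. Then $[C,\xi](0,t^{\delta-1})=(t^\delta\varphi,0)$, so $t^\delta\varphi\in B$ as well. The only exponents $i$ such that $t^i$ and $t^{i+\delta}$ both occur in elements of $B$ are the $s_j-\delta$ with $j\geq1$. Thus $\varphi=\iota(m)$ for some $m\in\cL$ supported on the entries $m_{0j}$ with $j\geq1$. As $m_{0j}=m_{j0}$, we conclude that $\xi=0$.
\end{proof}

Combining this with Theorem~\ref{T:formula} gives our first main result.

\begin{theorem}\label{T:universal}
Let $X$ be an affine scheme of finite type over $\R$, and let $\pi$ be an irreducible representation of $\GL_n(F)$ of order at least $n_X$. For all sufficiently large $l$ there is an irreducible representation $\tau_l$ of $K$, of level at most $4l$, whose multiplicity in $\pi$ is $|X(\R_l)|$.

If $\pi$ is an irreducible unramified principal series, this holds for all $l\geq1$. If $\pi=\pi(f,\kappa)$ has depth $2l-1$, it holds for that value of $l$, and Corollary~\ref{C:Mackey} applies with $Y=X$.
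\end{theorem}

\begin{proof}
Proposition~\ref{P:adapted}, Remark~\ref{R:unramified} and Lemma~\ref{L:toral} provide an $l$-adapted pair $(f,e)$ in the three respective cases. Let $\Sigma$ be the system given by Proposition~\ref{P:universal}, and take $\tau_l=\tau(\Sigma,l)$.
\end{proof}

For generic $\pi$ and large $l$ we have $f=t^n$, so $\Sigma$ is independent of $\pi$. If $X$ is defined over $\Z$, then so is $\Sigma$, and a single recipe serves for all local fields.

\begin{cor}\label{C:elliptic}
Let $n\geq147$ and $q=p\geq5$. Let $\pi$ be an irreducible unramified principal series of $\GL_n(F)$, or a supercuspidal representation $\pi(f,\kappa)$ of depth one. Then every integer $m$ with $|m-p|<2\sqrt p$ is the multiplicity in $\pi$ of an irreducible representation of $K$ of level at most $4$. In particular, these multiplicities are not given by any finite set of polynomials in $q$.
\end{cor}

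\begin{proof}
An affine Weierstrass curve is defined by two quadratic equations in three variables, so we may take $n_X=147$. By M.~Deuring's theorem \cite{Deuring}, each such $m$ is the number of affine points of an elliptic curve over $\mathbb F_p$. Apply Theorem~\ref{T:universal} with $l=1$.
\end{proof}

\section{Stabilizers and shared Mackey components}\label{S:stabilizers}

From now on $\GG$ is a split almost simple group of rank $d$ with $N$ positive roots, and either $\GG=\PGL_n$ or $p$ exceeds the Coxeter number. The centre of $\GG$ is then \'etale; let $Z$ be its group of $\R$-points. Let $\fg$ be the Lie algebra of $\GG$ over $\R$. The constants implied by $\ll$ and $\asymp$ may depend on the fields and on data that we declare fixed. They never depend on the integers $l$ and $s$ below, or on the representations under consideration.

Fix a maximal torus $\TT$ of $\GG$ over $\R$, with Lie algebra $\ft$, and an element $\beta_0\in\ft^*\subset\fg^*$ with the following properties: its reduction is nonzero on every coroot, and has stabilizer $\TT(k)$ in $\GG(k)$. For $\PGL_n$ with $n\geq3$, take the unramified elliptic torus and a lift of a generator of $\mathbb F_{q^n}/\mathbb F_q$ of trace zero. Such a generator exists because the proper intermediate fields have fewer than $q^{n-1}$ elements in all. Otherwise, take the split torus and the differential of the sum of the positive roots. Its stabilizer is as required because $p$ does not divide the order of the Weyl group.

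Put $T=\TT(\R)$ and $T_m=T\cap G_{x,m}$. As before, $\psi$ identifies the characters of $G_{x,m}/G_{x,2m}$ with $\fg^*/\p^m\fg^*$, and those of $T_m/T_{2m}$ with $\ft^*/\p^m\ft^*$. Let $\Theta_l$ be the set of characters $\theta$ of $T/T_{2l}$ whose restriction to $T_l$ is given by some $\beta\in\beta_0+\p\ft^*$. Then $|\Theta_l|\asymp q^{2ld}$. The characters $\theta$ and $\psi_\beta$ define a character $\kappa_\theta$ of $J=TG_{x,l}$, and we put
$$
\sigma_\theta=\Ind_J^K\kappa_\theta .
$$
When $\TT$ is elliptic, these are the types on $K$ of toral supercuspidal representations.

\begin{lemma}\label{L:points}
The $\sigma_\theta$, for $\theta\in\Theta_l$, are irreducible and pairwise inequivalent. They have level $2l$ and degree $\asymp q^{2lN}$.
\end{lemma}

\begin{proof}
Suppose that $g\in K$ carries $\beta$ to $\beta'$ modulo $\p^l$, where both lie in $\beta_0+\p\ft^*$. Then $g\in TG_{x,1}$. Suppose $g\in G_{x,j}$ with $1\leq j<l$, and let $a\in\fg\otimes k$ be its image. Then $\ad^*(a)\beta_0\in\ft^*\otimes k$, which forces $a\in\ft\otimes k$. By induction $g\in J$. Clifford theory now gives the first assertion, and the second is clear.
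\end{proof}

For $s\geq1$, let $\Xi_s$ be the group of characters of $T/ZT_{2s}$. Restriction to $T_s$ is a surjection
$$
w\colon\Xi_s\to\ft^*/\p^s\ft^*,
$$
whose kernel we denote $\Xi_s^0$. We have $|\Xi_s|\asymp q^{2sd}$ and $|\Xi_s^0|\asymp q^{sd}$. The next lemma produces vertices whose stabilizers in $T$ approximate the annihilator of the tube $w^{-1}(\R v)$.

\begin{lemma}\label{L:stabilizers}
There are a nonempty open set $\mathcal U\subset\ft^*\setminus\{0\}$ and an integer $c\geq0$ such that, for all $v\in\mathcal U$ and $s\geq1$, some vertex $y\in Gx$ has the following properties:
\begin{enumerate}
\item every root takes a value at most $2(s+c)$ on $y-x$, in an apartment containing $x$ and $y$;
\item $[T:T\cap G_y]\ll q^{s(d+1)}$;
\item every $\xi\in\Xi_s$ with $w(\xi)\in\R v$ is trivial on $T\cap G_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the coroot of the highest root of a split maximal torus. It defines a grading $\fg=\bigoplus_{i=-2}^2\fg_i$ with $\fg_2$ of rank one. Let $E\in\fg^*$ generate the annihilator of $\fg_{\leq1}$. For $g\in K$ and $m\geq1$, put $y_m=g\lambda(\p^m)x$. The Iwahori factorization of $G_x\cap G_{y_m}$ shows two things. First, this group preserves the line through $gE$ modulo $\p^m$. Second, $G_{x,m}\cap G_{y_m}$ is the preimage of $\ker(gE)$ under $G_{x,m}\to\fg/\p^m\fg$.

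Over an unramified extension splitting $\TT$, decompose $gE=v(g)+\sum_\alpha E_\alpha(g)$ into weight vectors for $\TT$, with $v(g)\in\ft^*$. The orbit of $E$ spans $\fg^*\otimes F$. Indeed, this module is irreducible when $p$ exceeds the Coxeter number, and for $\PGL_n$ the nilpotent matrices of rank one span $\mathfrak{sl}_n$. Since $K$ is Zariski dense, there is a $g_0\in K$ at which $v$ and all the $E_\alpha$ are nonzero.

An element of $\ft\otimes F$ that annihilates the image of the differential of $v$ at $g_0$ centralizes $g_0E$. It is then killed by every root, so it is zero. Thus $v$ is a submersion at $g_0$. Choose a neighbourhood of $g_0$ on which $v$ is a submersion, and on which $v$ and the $E_\alpha$ have valuation at most some $c$. Let $\mathcal U$ be its image.

Given $v=v(g)$ with $g$ in this neighbourhood, take $y=y_{s+c}$. Then (1) is clear, and (2) holds because $T_{s+c}\cap G_y$ has index at most $q^{s+c}$ in $T_{s+c}$. For (3), let $t\in T\cap G_y$. It multiplies $gE$ by a scalar modulo $\p^{s+c}$. Comparing weight components shows that this scalar, and then every $\alpha(t)$, is congruent to $1$ modulo $\p^s$. So $t\in ZT_s$, and we may assume $t\in T_s$. Since $y_s\in[x,y]$, the element $t$ fixes $y_s$. Its image in $\ft/\p^s\ft$ is therefore killed by $v$.
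\end{proof}

\begin{proposition}\label{P:tubes}
Let $l\geq2(s+c)$, $\theta\in\Theta_l$ and $v\in\mathcal U$. There is an irreducible representation $\tau(\theta,v)$ of $K$, of level at most $2l+2(s+c)$ and degree $\ll q^{2lN+s(d+1)}$, that is linked to $\sigma_{\theta\xi}$ for every $\xi\in\Xi_s$ with $w(\xi)\in\R v$.
\end{proposition}

\begin{proof}
Let $y$ be as in Lemma~\ref{L:stabilizers}. By (1) we have $G_{x,l}\subseteq G_y$, so $G_y\cap J=(T\cap G_y)G_{x,l}$. Let $\tau(\theta,v)$ be any irreducible constituent of $\Ind_{G_y\cap J}^{G_y}\kappa_\theta$. Its degree is at most $[T:T\cap G_y]\dim\sigma_\theta$, and its level is bounded as stated by (1). By (3), this induced representation is a Mackey component of $\cind_J^G\kappa_{\theta\xi}=\cind_K^G\sigma_{\theta\xi}$ for each $\xi$ in question. So $\tau(\theta,v)$ is intertwined with $\sigma_{\theta\xi}$.
\end{proof}

\section{Linked representations and the orbit method}\label{S:supports}

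In this section $F$ has characteristic zero. We prove a converse to Proposition~\ref{P:tubes}: the sufficiently regular representations of level $2l$ that are linked to a given $\tau$ lie in a coset of a lattice, whose volume is controlled by $\dim\tau$.

Identify $\fg_F=\fg\otimes F$ with its dual by the Killing form. Let $P=(P_1,\ldots,P_d)$ be homogeneous generators of its invariant polynomials, and put $\Delta=dP_1\wedge\cdots\wedge dP_d$, which is homogeneous of degree $N$. At a regular semisimple element, the gradients $\nabla P_i$ form a basis of the centralizer \cite{Kostant}. We use the sup norms and Haar measures defined by the standard lattices.

Fix $\fl=\p^a\fg$ with $a$ large, and let $\fL$ be its dual lattice. We use R.~Howe's orbit method \cite[Theorem 1.1]{HoweK}, or \cite[Theorem 2.12]{Jaikin} for $p=2$, in the following form. For each irreducible representation $\tau$ of $K$ there is a $K$-orbit $\Omega_\tau\subset\fg_F/\fL$ such that
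\begin{equation}\label{E:Kirillov}
\tr\tau(\exp Y)=\frac{\dim\tau}{|\Omega_\tau|}\sum_{X\in\Omega_\tau}\psi(\langle X,Y\rangle)\qquad(Y\in\fl).
\end{equation}
Choose $X_\tau\in\fg_F$ representing a point of $\Omega_\tau$. If $\tau$ has level $m$, then $\|X_\tau\|\ll q^m$.

\begin{lemma}\label{L:orbit}
\begin{enumerate}
\item For each orbit $\Omega$, we have $\sum_{\Omega_\tau=\Omega}(\dim\tau)^2=[K:\exp\fl]\,|\Omega|$.
\item If $\tau$ and $\sigma$ are linked, some element of $X_\tau+\fL$ is $G$-conjugate to an element of $X_\sigma+\fL$.
\item For $X\in X_\tau+\fL$, we have $\|\Delta(X)\|\ll\dim\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{E:Kirillov} to the regular representation of $K$. For (2), let $g$ intertwine $\tau$ with $\sigma$. The characters of ${}^g\tau$ and $\sigma$ then have nonzero inner product over $\exp(g\fl\cap\fl)$. So there are representatives $X$ and $X'$ of points of the two orbits with $gX-X'\in g\fL+\fL$, which gives (2).

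For (3), the character of $\tau$ has norm at least one on $\exp\fl$, so $(\dim\tau)^2\geq|\Omega_\tau|$. For $Y\in\fl$, the operator $(e^{\ad Y}-1)/\ad Y$ is an automorphism of $\fL$. Hence $\exp Y$ fixes $X+\fL$ exactly when $[Y,X]\in\fL$. Put $\omega_X(Y,Y')=\langle X,[Y,Y']\rangle$. Writing this alternating form in elementary divisor form gives
$$
|\Omega_\tau|\geq[\fl:\{Y\in\fl\mid\omega_X(Y,\fl)\subseteq\R\}]\gg\|\omega_X^{\wedge N}\|^2 .
$$
Finally we use an identity of B.~Kostant \cite{Kostant}: under $\bigwedge^{2N}\fg_F^*\cong\bigwedge^d\fg_F$, the form $\omega_X^{\wedge N}$ is a fixed nonzero multiple of $\Delta(X)$. To verify it, note that both sides are equivariant, and that on a Cartan subalgebra both are proportional to $\prod_{\alpha>0}\alpha(X)$ times its volume element.
\end{proof}

Fix a compact open $K$-stable set $\cK$ of regular semisimple elements of $\fg_F$, and take $l$ so large that $\cK+\p^{2l}\fL=\cK$. Call an irreducible representation $\sigma$ of $K$ \emph{good} if $\p^{2l}X_\sigma\in\cK$, and in that case put
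$$
Q(\sigma)=\p^{-2l}P(\p^{2l}X_\sigma)\in F^d .
$$

\begin{lemma}\label{L:count}
For each $l$, let $\mathcal S_l$ be a set of $\asymp q^{2ld}$ inequivalent irreducible representations of $K$, of level $2l$ and degree $\asymp q^{2lN}$. Given $\varepsilon>0$, we can choose $\cK$ so that, for large $l$, the proportion of $\mathcal S_l$ that is not good is at most $\varepsilon$. Moreover, each coset of $\R^d$ contains $Q(\sigma)$ for only $\ll1$ good $\sigma\in\mathcal S_l$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be a $K$-stable union of cosets of $\p^{2l}\fL$. It consists of $\asymp q^{2l(2N+d)}\vol(\mathcal Y)$ cosets. By Lemma~\ref{L:orbit}(1), the number of $\sigma\in\mathcal S_l$ with $\p^{2l}X_\sigma\in\mathcal Y$ is thus $\ll q^{2ld}\vol(\mathcal Y)$. All the $\p^{2l}X_\sigma$ lie in a fixed ball, so for the first assertion it suffices that the complement of $\cK$ in this ball have small volume. For the second, $P$ is a submersion on $\cK$. So the preimage in $\cK$ of a ball of radius $\asymp q^{-2l}$ has volume $\ll q^{-2ld}$.
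\end{proof}

\begin{proposition}\label{P:lattice}
Let $b\geq0$ and let $l$ be sufficiently large in terms of $b$. Let $\tau$ be an irreducible representation of $K$, of level at most $2l+b$, that is linked to some good representation. Then there is an $\R$-lattice $L_\tau$ with
$$
\R^d\subseteq L_\tau\subset F^d,\qquad\vol(L_\tau)\ll q^{-2lN}\dim\tau,
$$
such that the points $Q(\sigma)$, for all good $\sigma$ linked to $\tau$, lie in a single coset of $L_\tau$. The implied constant does not depend on $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:orbit}(2), we may choose $X_\tau$ so that $A=\p^{2l}X_\tau$ is $G$-conjugate to an element of $\cK$. We have $\|A\|\ll q^b$. Put $L=dP_A(\fL)$. By Lemma~\ref{L:orbit}(3),
$$
\vol(L)\ll\|\Delta(A)\|=q^{-2lN}\|\Delta(X_\tau)\|\ll q^{-2lN}\dim\tau .
$$

We claim that $L$ contains a ball of fixed radius. Suppose that a linear form $(c_1,\ldots,c_d)$ is integral on $L$. Then $\sum c_i\nabla P_i(A)\in\fl$, so the quantity
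$$
\max_j\Big|P_j\Big(\sum_ic_i\nabla P_i(A)\Big)\Big|^{1/\deg P_j}
$$
is bounded. This quantity is unchanged when $A$ is replaced by its conjugate in $\cK$. It is continuous and homogeneous of degree one in $(c_i)$. It is nonzero for $(c_i)\neq0$, because a nonzero element of a Cartan subalgebra is not nilpotent. By compactness the $c_i$ are bounded, which proves the claim.

For $Y\in\fL$, Taylor's formula gives
$$
\p^{-2l}P(A+\p^{2l}Y)\in\p^{-2l}P(A)+dP_A(Y)+\R^d
$$
once $l$ is large in terms of $b$. If $\sigma$ is good and linked to $\tau$, then by Lemma~\ref{L:orbit}(2) the left side is, for some $Y$, within a bounded distance of $Q(\sigma)$. In view of the claim, we may take $L_\tau=\p^{-j}L$ for a fixed large $j$.
\end{proof}

\section{Rigidity results}\label{S:rigid}

Assume that $d\geq2$. Let $F'$ be a second local field with residue field $k$ and ring of integers $\R'$.

\begin{proposition}\label{P:configurations}
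Suppose that $F'$ has characteristic zero. Let $\Phi$ be an injection from the irreducible representations of $\GG(\R)$ to those of $\GG(\R')$ that preserves degree and level, and takes linked pairs to linked pairs. Then for any distinct points $p_1,\ldots,p_m$ affinely spanning $F^d$, there are $p_1',\ldots,p_m'\in F'^d$ such that $p'_i,p'_j,p'_h$ are collinear if and only if $p_i,p_j,p_h$ are.
\end{proposition}

\begin{proof}
We apply Section~\ref{S:stabilizers} to $F$ and Section~\ref{S:supports} to $F'$. Let $s\geq1$, and take $l$ large in terms of $s$. We will place the configuration at random among the $\sigma_\theta$, apply $\Phi$, and let $s$ tend to infinity.

\emph{Step 1: good characters.} Put $\varepsilon=1/(12m)$. By Lemma~\ref{L:points} we may apply Lemma~\ref{L:count} to $\mathcal S_l=\{\Phi\sigma_\theta\mid\theta\in\Theta_l\}$; this fixes $\cK$. Call $\theta$ good if $\Phi\sigma_\theta$ is good, and then write $Q(\theta)=Q(\Phi\sigma_\theta)$. Call $\theta$ \emph{very good} if in addition at least half of the elements of $\theta\,\Xi_s^0$ are good. The proportion of $\Theta_l$ that is not very good is at most $3\varepsilon$.

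\emph{Step 2: volumes.} Let $\theta$ be very good. For $v\in\mathcal U$, let $L(\theta,v)$ be the lattice attached to $\Phi\tau(\theta,v)$ by Proposition~\ref{P:lattice}. By Proposition~\ref{P:tubes} it has volume $\ll q^{s(d+1)}$, and it contains $Q(\theta\xi)-Q(\theta)$ whenever $\theta\xi$ is good and $w(\xi)\in\R v$.

In particular, every $L(\theta,v)$ contains the lattice $L(\theta)$ generated by $\R'^d$ and these differences for $\xi\in\Xi_s^0$. The last assertion of Lemma~\ref{L:count} gives $\vol L(\theta)\gg q^{sd}$. Hence $[L(\theta,v):L(\theta)]\ll q^s$, and therefore
\begin{equation}\label{E:sum}
\vol\big(L(\theta,v_1)+\cdots+L(\theta,v_j)\big)\ll q^{s(d+j)}\qquad(1\leq j\leq d).
\end{equation}
By Nakayama's lemma, the sum $L^+(\theta)$ of all the $L(\theta,v)$ is already the sum of $d$ of them. So it has volume $\ll q^{2sd}$.

\emph{Step 3: a random configuration.} Fix a nonempty compact open set $\Gamma$ of linear maps $\gamma\colon F^d\to\ft^*\otimes F$ such that $\gamma p_i\in\ft^*$ and $\gamma(p_i-p_j)\in\R\cdot\mathcal U$ for all $i\neq j$. To find one, choose $v\in\mathcal U$ and a linear form $\phi$ taking distinct integral values at the $p_i$, and take a small neighbourhood of the map $\phi(\cdot)v$.

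Choose $\theta\in\Theta_l$ and $\gamma\in\Gamma$, and then $\xi_i\in w^{-1}(\gamma p_i)$ and $z_i\in\R'^d$ for each $i$, all uniformly and independently. Put $\theta_i=\theta\xi_i$. Each $\theta_i$ is uniformly distributed in $\Theta_l$. So the event $\mathcal E$ that all of them are very good has probability at least $3/4$. On $\mathcal E$, put $Q_i=Q(\theta_i)+z_i$. For a set $I$ of $d+1$ indices and any $i\in I$, let
$$
D_I=\big|\det(Q_j-Q_i)_{j\in I\setminus\{i\}}\big|,
$$
which does not depend on $i$.

Each difference $Q_j-Q_i$ lies in some $L(\theta_i,v)$, so $D_I\ll q^{2sd}$. Suppose that $I$ contains three indices $i,j,h$ of collinear points. Then $\gamma(p_j-p_i)$ and $\gamma(p_h-p_i)$ lie in the same $\R v$, so $d-1$ of the lattices $L(\theta_i,v)$ suffice. By \eqref{E:sum},
\begin{equation}\label{E:small}
D_I\ll q^{2sd-s}\quad\text{if $I$ contains a collinear triple.}
\end{equation}

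Suppose instead that the points indexed by $I$ are affinely independent. Then $\gamma\mapsto(\gamma(p_j-p_i))_{j\in I\setminus\{i\}}$ is a linear isomorphism. So, given $\theta_i$, the other $d$ characters $\theta_j$ take each possible $d$-tuple of values with probability $\ll|\Xi_s|^{-d}$. By Lemma~\ref{L:count}, given $\theta_i$ and $z_i$, the law of $(Q_j-Q_i)_j$ restricted to $\mathcal E$ has density $\ll(q^{2sd})^{-d}$. It is supported in $L^+(\theta_i)^d$.

Enlarge $L^+(\theta_i)$ to a lattice of volume $\asymp q^{2sd}$, and identify this lattice with $\R'^d$. We obtain a measure of bounded density on $M_d(\R')$. The singular matrices form a closed set of measure zero. Hence the probability that $\mathcal E$ holds and $D_I<\epsilon q^{2sd}$ tends to zero with $\epsilon$, uniformly in $s$ and $l$. As there are finitely many $I$, for each $s$ there is an outcome in $\mathcal E$ for which
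\begin{equation}\label{E:large}
D_I\asymp q^{2sd}\quad\text{for every affinely independent $I$.}
\end{equation}

\emph{Step 4: the limit.} Fix one affinely independent set $I_0$, and apply to all the $Q_i$ the affine transformation that takes those indexed by $I_0$ to the vertices of the standard simplex. By Cramer's rule the images are bounded independently of $s$. Along a subsequence they converge to points $p'_i$. By \eqref{E:large}, affinely independent $(d+1)$-tuples remain independent. By \eqref{E:small}, every $(d+1)$-tuple containing a collinear triple becomes dependent. In either configuration, a triple is noncollinear exactly when it extends to an independent $(d+1)$-tuple, and the proposition follows.
\end{proof}

\begin{theorem}\label{T:rigid}
Let $\GG$ be a split almost simple group of rank at least two, and let $F$ and $F'$ have the same residue field, of characteristic $p$. Assume that $\GG=\PGL_n$ or that $p$ exceeds the Coxeter number. Suppose that there is a bijection between the irreducible representations of $\GG(\R)$ and of $\GG(\R')$ that preserves degree and level, and under which linked pairs correspond to linked pairs. Then $F\cong F'$.
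\end{theorem}

\begin{proof}
If both fields have characteristic $p$, they are isomorphic. So we may assume that $F'$ has characteristic zero. We claim that every $g\in\Z[t]$ with a root $\alpha\in F$ has a root in $F'$.

This follows from von Staudt's constructions, as in S.~MacLane \cite{MacLane}. In $\mathbb P^2(F)$, take a quadrangle with its diagonal points, and the point with coordinate $\alpha$ on one of its sides. Write $g=g_+-g_-$, where $g_\pm$ have nonnegative coefficients. Adjoin all the points that arise when $g_+(\alpha)$ and $g_-(\alpha)$ are computed by the ruler constructions for sums and products. Each new point is the intersection of two distinct lines joining earlier points, and the two computations end at the same point. Since $F$ is infinite, this finite set lies in an affine plane. Embed that plane in $F^d$ and add points so that the set spans.

Proposition~\ref{P:configurations} gives a set in $F'^d$ with the same collinear triples. Its points are again distinct, and those coming from the plane are again coplanar and related by the same constructions. So the coordinate $\alpha'$ of the point corresponding to $\alpha$ satisfies $g_+(\alpha')=g_-(\alpha')$. This proves the claim.

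Applying the claim to the constant polynomial $p$ shows that $F$ has characteristic zero. By Krasner's lemma, $F=\mathbb Q_p(\alpha)$ for a root $\alpha$ of some $g\in\Z[t]$ that is irreducible over $\mathbb Q_p$. Thus $F$ embeds in $F'$ over $\mathbb Q_p$. By symmetry $F'$ embeds in $F$, so the two fields are isomorphic.
\end{proof}

\begin{remark}
The hypothesis on the rank enters through \eqref{E:small}: when $d=1$, the tubes of Proposition~\ref{P:tubes} are balls, and they carry no incidence geometry. For $\PGL_n$, the only branching rules over $F$ used in Proposition~\ref{P:configurations} are those of the toral supercuspidal representations attached to the unramified torus.
\end{remark}

\end{document}
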